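\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fC}{{\mathfrak C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\loz}{\hfill$\lozenge$}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Core}{Core}

\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
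\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Galois groups as quotients of Polish groups: a short proof]{A short proof that Galois groups are quotients of compact Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupiński and Rzepecki proved that the Lascar Galois group of a countable theory and its spaces of strong types on single complete types are all quotients of one compact Polish group. We give a short proof of this theorem and of its abstract form from Rzepecki's thesis. The proof also yields two improvements:
\begin{itemize}
\item the quotients have the correct Borel cardinality with no NIP or tameness assumption;
\item the abstract theorem holds for every equivalence relation on an ambit which contains the regionally proximal relation and is invariant under the Ellis semigroup.
\end{itemize}
From topological dynamics we quote only the existence of a group inside a minimal left ideal.
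\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong types and Galois groups}
The automorphism group of a monster model of a theory $T$ acts on the classes of every bounded invariant equivalence relation. All these actions factor through the Lascar Galois group $\Gal(T)$. This group and the class spaces are compact, but they need not be Hausdorff \cite{CLPZ01}, and their topology may carry no information. For countable $T$, a finer invariant is their Borel cardinality \cite{KPS13}.

\subsection{History of the problem}
Newelski \cite{Ne03} showed that a Lascar strong type which is not type-definable forces continuum many classes, and Kaplan, Miller and Simon \cite{KMS14} showed that it forces non-smoothness. Building on \cite{KP17}, Krupiński, Pillay and Rzepecki \cite{KPR18} extended these results to arbitrary strong types by mapping a compact Hausdorff group onto $\Gal(T)$. Krupiński and Rzepecki \cite{KR20} made this group Polish, and proved that under NIP the presentation preserves Borel cardinality. That is the principal result of the thesis \cite[Main Theorem 3]{Rz18}, where it is derived from a theorem on \emph{weakly uniformly properly group-like} equivalence relations \cite[Main Theorems 1 and 2]{Rz18}.

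Hrushovski \cite{Hru19} (see also \cite{Sim}) found another compact group mapping onto $\Gal(T)$. His construction avoids dynamics. Instead, it develops a language of definability patterns on type spaces, an existentially closed model in that language, and a topology on the automorphism group of this model.

\subsection{Results}
Call an equivalence relation on an ambit \emph{admissible} if it contains the regionally proximal relation and is invariant under the Ellis semigroup. The relations in the abstract theorems of \cite{Rz18} are all admissible.

\begin{mainthm}\label{main:abstract}
Let $E$ be an admissible equivalence relation on an ambit $(G,X,x_0)$. Then $X/E$ is homeomorphic to $\hat G/H$ for a compact Hausdorff group $\hat G$ and a subgroup $H$. The relation $E$ is clopen, closed, $F_\sigma$ or analytic exactly when $H$ is.

If $X$ is metrisable, then $\hat G$ can be taken Polish, $X/E$ and $\hat G/H$ have the same Borel cardinality, and $E$ is smooth exactly when it is closed.
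\end{mainthm}
(See Theorem~\ref{thm:abstract}, Proposition~\ref{prop:grouplike} and Corollary~\ref{cor:dich}. Together they contain Main Theorems 1 and 2 of \cite{Rz18}.)

\begin{mainthm}\label{main:galois}
For every countable complete theory $T$ there is a compact Polish group $\hat G$ with the following properties.
\begin{enumerate}
\item $\Gal(T)$ is the quotient of $\hat G$ by an $F_\sigma$ normal subgroup, both as a topological group and in Borel cardinality.
\item Let $E$ be a bounded invariant equivalence relation on a complete type over $\emptyset$ in countably many variables. Then its class space is the quotient of $\hat G$ by a subgroup $H$, both topologically and in Borel cardinality. The relation $E$ is relatively definable, type-definable, $F_\sigma$, Borel or analytic exactly when $H$ is clopen, closed, $F_\sigma$, Borel or analytic, respectively.
\end{enumerate}
\end{mainthm}
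(See Theorem~\ref{thm:galois}. This is Main Theorem 3 of \cite{Rz18}, for the same group $\hat G$, with the NIP assumption removed.)

The idea is as follows. The Ellis semigroup retracts onto an Ellis group $u\cM$ by $p\mapsto upu$. This map need not be continuous. However, \emph{the closure of its graph still respects $E$} (Lemma~\ref{lem:key}). This gives a closed relation between $\hat G$ and $X$ which projects onto both, and every topological and descriptive property in the theorems passes along such a relation.

In \cite{Rz18}, separate arguments show that the derived subgroup acts trivially, that the orbit map is a quotient map, and that Borel reductions exist in each direction. They use, respectively, estimates of Lascar distance, an analysis of the closure of the set of idempotents, and (for one of the reductions) Rosenthal compacta. Lemma~\ref{lem:key} replaces all three. We also do without the calculus of the circle operation, Ellis's joint continuity theorem, and the comparison of Ellis groups of different flows.

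Several ingredients are borrowed. The $\tau$ topology is classical. We define it by invariant sets of pairs, which is its description by graphs of automorphisms \cite{Aus88,EE14}. The link between its derived subgroup and regional proximality is also a classical theme in those books. The argument that the quotient by the derived subgroup is Hausdorff is standard \cite{Gl76,Hru19}. Ambitious models and the outline of Proposition~\ref{prop:polish} come from \cite{KR20,Rz18}. Lemma~\ref{lem:transfer} is a form of the argument given in \cite[Section 3]{KR20} for the easy case of relations coarser than the Kim--Pillay strong type. Our contribution is Lemma~\ref{lem:key}, which reduces the general case to that argument, together with the short route to the compact group in Section~\ref{sec:tool}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the classical facts we use. Section~\ref{sec:tool} constructs the group. Sections~\ref{sec:abstract} and~\ref{sec:model} prove Main Theorems~\ref{main:abstract} and~\ref{main:galois}. We do not revisit the applications in \cite{Rz18} to type-definable groups and to weakly orbital relations.

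\section{Preliminaries}\label{sec:prelim}

\subsection{Topology and descriptive set theory}
Compactness does not include the Hausdorff axiom. A set is \emph{analytic} if it is obtained from closed sets by the Souslin operation. We write $\sim_B$ for Borel bireducibility, and $E_H$ for the relation of lying in the same left coset of a subgroup $H$. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on a Polish space.

\begin{fct}\label{fct:top}
Let $f\colon Y\to Z$ be a map of compact Hausdorff spaces.
\begin{enumerate}
\item If the graph of $f$ is closed, then $f$ is continuous.
\item If $f$ is continuous, then images and preimages of closed, $F_\sigma$ or analytic sets are of the same kind.
\item If $f$ is continuous and onto and $Y$ is metrisable, then $Z$ is metrisable and $f$ has a Borel section.
\end{enumerate}
\end{fct}
\begin{proof}
The first two parts follow from compactness. For analytic sets, note that $f$ commutes with decreasing intersections of closed sets. For (3), see \cite[Theorem 4.4.15]{Eng89} and \cite[Exercise 24.20]{Kec95}.
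\end{proof}

\begin{dfn}
Let $Y,Z$ be compact Hausdorff spaces and let $\Omega$ be a set. Maps $\alpha\colon Y\to\Omega$ and $\beta\colon Z\to\Omega$ are \emph{linked} if there is a closed $R\subseteq Y\times Z$ which projects onto both $Y$ and $Z$ and satisfies $\alpha(y)=\beta(z)$ for all $(y,z)\in R$.\loz
\end{dfn}
By compactness, a composition of closed relations is closed. So being linked is transitive.

\begin{lem}\label{lem:transfer}
Let $E$ be an equivalence relation on a compact Hausdorff space $X$, and let a compact Hausdorff group $K$ act on the set $X/E$. Let $r\colon K\to X/E$ be the orbit map of a point with stabiliser $H$. Suppose that $r$ is linked with the quotient map $X\to X/E$. Then:
\begin{enumerate}
\item $r$ is a topological quotient map whose fibres are the left cosets of $H$, so $K/H$ is homeomorphic to $X/E$ and the action is continuous;
\item $E$ is clopen, closed, $F_\sigma$ or analytic if and only if $H$ is;
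\item if $K$ and $X$ are metrisable, then $E\sim_B E_H$, and $E$ is Borel if and only if $H$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R\subseteq K\times X$ be a link. For $B\subseteq X/E$, the preimages of $B$ in $K$ and in $X$ pull back to the same subset of $R$, and both are projections of that subset. By Fact~\ref{fct:top}(2), if one of them is closed, $F_\sigma$ or analytic, so is the other. By taking complements, the same holds for openness. This gives (1), as a topological group acts continuously on its coset spaces.

The same argument, applied to $R\times R$ and the diagonal of $(X/E)^2$, compares $E$ with $E_H$. Further, $E_H$ and $H$ are continuous preimages of one another, via $(k,l)\mapsto k^{-1}l$ and $k\mapsto(e,k)$. This gives (2).

For (3), take a Borel section of either projection of $R$ and compose it with the other projection. This gives Borel reductions in both directions.
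\end{proof}

The next fact is needed only for Corollary~\ref{cor:dich}. Its parts are due essentially to Pettis and Mycielski, and to Miller \cite{Mil77}.

\begin{fct}\label{fct:groups}
Let $H$ be a subgroup of a compact Hausdorff group $K$.
\begin{enumerate}
\item If $H$ is analytic and not open, then $[K:H]\geq 2^{\aleph_0}$.
\item If $K$ is Polish, then $E_H$ is smooth if and only if $H$ is closed.
\end{enumerate}
\end{fct}
\begin{proof}
(1) Analytic sets have the Baire property, and a non-meagre subgroup with that property is open \cite[29.14, 9.9]{Kec95}. So $H$ is covered by an increasing sequence of closed nowhere dense sets $C_n$. The map $(k,l)\mapsto k^{-1}l$ is open. Hence we can recursively choose nonempty open sets $U_s$, for $s\in 2^{<\omega}$, with $\overline{U_{s0}},\overline{U_{s1}}\subseteq U_s$ and $U_s^{-1}U_t\cap C_n=\emptyset$ for distinct $s,t\in2^n$. The intersections along distinct branches are nonempty and meet no common coset.

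(2) If $H$ is closed, then $K/H$ is Polish, so $E_H$ is smooth. Conversely, consider a Borel reduction of $E_H$ to equality. On $\overline H$ it is invariant under right translation by the dense subgroup $H$. So it is constant on a comeagre set, by the topological zero-one law \cite[8.46]{Kec95}. Thus one coset of $H$ is comeagre in $\overline H$. Then all are, so $H=\overline H$.
\end{proof}

\subsection{Topological dynamics}
An \emph{ambit} $(G,X,x_0)$ consists of a group $G$ acting by homeomorphisms on a compact Hausdorff space $X$, and a point $x_0$ with dense orbit. Its \emph{Ellis semigroup} $EL$ is the closure of the image of $G$ in $X^X$. The maps $p\mapsto pq$ and $p\mapsto gp$ on $EL$ are continuous for $q\in EL$ and $g\in G$. We have $EL\cdot x_0=X$.

\begin{fct}[Ellis]\label{fct:ellis}
$EL$ has a minimal left ideal $\cM$. It is closed and contains an idempotent $u$, and $u\cM$ is a group with identity $u$.
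\end{fct}
\begin{proof}
See \cite[Chapter I]{Gl76} or \cite[Chapter 6]{Aus88}.
\end{proof}
We fix such $\cM$ and $u$. Note that $upu\in u\cM$ for all $p\in EL$.

Points $x,y\in X$ are \emph{regionally proximal} if there are nets $x_i\to x$, $y_i\to y$ and $g_i\in G$ such that $g_ix_i$ and $g_iy_i$ converge to the same point. For example, $x$ and $ux$ are regionally proximal: take constant nets and $g_i\to u$.

\subsection{Model theory}\label{ssec:model}
Let $T$ be a countable complete theory with monster model $\fC$, and let $m$ enumerate a countable $M\preceq\fC$. For a countable tuple $c$, write $[c]_\equiv$ for its $\Aut(\fC)$-orbit. Write $S_c(M)$ for the compact Polish space of types over $M$ of elements of $[c]_\equiv$. We use the following standard definitions and facts, for which see \cite{CLPZ01,KPS13,KR16}.

The group $\Autf(\fC)$ is generated by the pointwise stabilisers of small models, and $\Gal(T)=\Aut(\fC)/\Autf(\fC)$. There is a well-defined surjection
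\[
\rho\colon S_m(M)\to\Gal(T),\qquad \tp(\sigma(m)/M)\mapsto\sigma\Autf(\fC).
\]
The relation $\equiv_L^M$ of lying in the same fibre of $\rho$ is $F_\sigma$. The topology and the Borel cardinality of $\Gal(T)$ are those of $S_m(M)/{\equiv_L^M}$.

If $E$ is a bounded invariant equivalence relation on $[c]_\equiv$, then $\Autf(\fC)$ fixes every $E$-class. So $\Gal(T)$ acts on $[c]_\equiv/E$, and $E$ induces an equivalence relation $E^M$ on $S_c(M)$ with the same quotient. The logic topology and the Borel cardinality of $[c]_\equiv/E$ are those of $S_c(M)/E^M$. The relation $E$ is relatively definable, type-definable, $F_\sigma$, Borel or analytic precisely when $E^M$ is clopen, closed, $F_\sigma$, Borel or analytic. None of these notions depends on $M$.

\section{From an ambit to a compact Polish group}\label{sec:tool}

Fix an ambit $(G,X,x_0)$. For a closed $G$-invariant set $F\subseteq\cM^2$, put
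\[
F_u=\{a\in u\cM\mid (u,a)\in F\}.
\]
The sets $F_u$ are closed under finite unions and arbitrary intersections. So they are the closed sets of a topology on $u\cM$, which we call $\tau$. Every such $F$ is $EL$-invariant. Multiplying on the left by $a^{-1}$ or by $a$, we get
\begin{equation}\label{eq:pairs}
(a,b)\in F\iff a^{-1}b\in F_u\qquad\text{for }a,b\in u\cM.
\end{equation}
We write $\xrightarrow{\tau}$ for convergence in $\tau$. An unmarked arrow between elements of $EL$ means pointwise convergence.

\begin{lem}\label{lem:tau}
\leavevmode
\begin{enumerate}
\item Left and right translations of $u\cM$ are $\tau$-homeomorphisms.
\item If $a_i,b_i\in u\cM$, $a_i\to p$ and $b_i\to q$, then $a_i^{-1}b_i\xrightarrow{\tau}(up)^{-1}(uq)$. In particular, $b_i\xrightarrow{\tau}uq$, so $\tau$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $b,c\in u\cM$. If $F$ is closed and invariant, so is $F'=\{(p,q)\in\cM^2\mid(pb,qc)\in F\}$. By \eqref{eq:pairs}, $F'_u$ is the preimage of $F_u$ under $a\mapsto b^{-1}ac$.

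(2) Suppose that $F_u$ contains $a_i^{-1}b_i$ for cofinally many $i$. Then $F$ contains the corresponding pairs $(a_i,b_i)$, hence $(p,q)$, hence $(up,uq)$. So $(up)^{-1}(uq)\in F_u$. For the last assertion, take $a_i=u$ and use compactness of $\cM$.
\end{proof}

Let $N$ be the intersection of the $\tau$-closures of the $\tau$-neighbourhoods of $u$. This is the \emph{derived subgroup}, denoted by $H(u\cM)$ in \cite{Rz18}.

\begin{prop}\label{prop:group}
$N$ is a normal subgroup, and $K=u\cM/N$ is a compact Hausdorff topological group.
\end{prop}
\begin{proof}
Write $a\approx b$ if $a$ and $b$ have no disjoint $\tau$-neighbourhoods. This relation is symmetric and invariant under translations on both sides. So $a\approx b$ if and only if $a^{-1}b\in N$, and $N$ is closed under inverses and conjugation. For every $\tau$-open $U$ we have $UN\subseteq\cl_\tau(U)$, and hence $\cl_\tau(U)N\subseteq\cl_\tau(U)$. Intersecting over $U\ni u$ gives $NN\subseteq N$. Thus $N$ is a normal subgroup.

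If $aN\neq bN$, take disjoint $\tau$-open sets $U\ni a$ and $V\ni b$. Then $UN\subseteq\cl_\tau(U)$ misses $V$, so the open sets $UN$ and $VN$ are disjoint. Hence the compact space $K$ is Hausdorff.

It remains to show that $(k,l)\mapsto k^{-1}l$ has closed graph. Suppose that $(a_iN,b_iN,a_i^{-1}b_iN)$ converges in $K^3$. Passing to a subnet, assume $a_i\to p$ and $b_i\to q$. By Lemma~\ref{lem:tau}(2), the limit is $(upN,uqN,(up)^{-1}(uq)N)$, which lies on the graph.
\end{proof}

Put $D=\{a\in u\cM\mid ax_0=ux_0\}$. For $a,b\in u\cM$ we have $ax_0=bx_0$ if and only if $a^{-1}b\in D$, so $D$ is a subgroup. Let $\Core(ND)$ be the intersection of the conjugates of $ND$ in $u\cM$.

\begin{prop}\label{prop:polish}
If $X$ is metrisable, then $u\cM/\Core(ND)$ is a compact Polish group.
\end{prop}
\begin{proof}
We have $D=F_u$ for $F=\{(p,q)\in\cM^2\mid px_0=qx_0\}$. So $D$ is $\tau$-compact, its image in $K$ is closed, and $W=u\cM/ND$ is compact Hausdorff.

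Let $\Phi$ be the closure of $\{(ax_0,aND)\mid a\in u\cM\}$ in $X\times W$. By Lemma~\ref{lem:tau}(2), every point of $\Phi$ has the form $(px_0,upND)$ with $p\in\cM$. If $px_0=qx_0$, then $upx_0=uqx_0$, so $upD=uqD$. Thus $\Phi$ is the graph of a map from a closed subset of $X$ onto $W$. By Fact~\ref{fct:top}, this map is continuous and $W$ has a compatible metric $d$.

Now $\max_{w\in W}d(kw,lw)$ is a continuous pseudometric on $K$. It vanishes exactly when $k^{-1}l\in\Core(ND)/N$. So it metrises the compact group $u\cM/\Core(ND)$.
\end{proof}

\begin{rem}
The topology $\tau$ agrees with the one in \cite{Rz18}, so the groups above are the ones used there. We do not need this for the proofs, but it is quick to check. For us, $a\in\cl_\tau(B)$ means that $g_iu\to u$ and $g_ib_i\to a$ for some $g_i\in G$ and $b_i\in B$. The definition in \cite{Rz18} requires $g_i\to u$, which implies $g_iu\to u$. Conversely, let $U\ni u$ and $V\ni a$ be open in $EL$, and suppose $gu\in U$ and $gb\in V$ with $b\in B$. As $ub=b$, every $h\in G$ close enough to $u$ satisfies $gh\in U$ and $ghb\in V$.\loz
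\end{rem}

\section{Admissible and group-like equivalence relations}\label{sec:abstract}

\subsection{Admissible equivalence relations}
We keep the notation of Section~\ref{sec:tool}.

\begin{dfn}
An equivalence relation $E$ on $X$ is \emph{admissible} if it contains all regionally proximal pairs, and $x\Er y$ implies $px\Er py$ for all $p\in EL$.\loz
\end{dfn}

Let $E$ be admissible. Then $EL$ acts on $X/E$ by $p[x]=[px]$. Since $x$ and $ux$ are regionally proximal, $u$ acts trivially. So $upu$ acts in the same way as $p$, and the group $u\cM$ acts transitively by permutations.

\begin{lem}\label{lem:key}
If $p_i\to p$ in $EL$ and $up_iu\xrightarrow{\tau}a$, then $a$ and $p$ act in the same way on $X/E$.
\end{lem}
\begin{proof}
Let $U$ be a neighbourhood of $p$, and let $F$ be the closure of
\[
\{(gu,gqu)\mid g\in G,\ q\in U\}\subseteq\cM^2.
\]
For large $i$, the set $F$ contains $(u,p_iu)$, and hence $(u,up_iu)$. Since $F_u$ is $\tau$-closed, $(u,a)\in F$. As $U$ was arbitrary, there are nets $g_j\in G$ and $q_j\in EL$ with
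\[
q_j\to p,\qquad g_ju\to u,\qquad g_jq_ju\to a.
\]
Passing to a subnet, assume $g_j\to s\in EL$. Then $su=u$, so $s$ acts trivially on $X/E$.

Fix $x\in X$. We have $g_jq_jux\to ax$ and $g_jpux\to spux$. After applying $g_j^{-1}$, both nets converge to $pux$. So $ax$ and $spux$ are regionally proximal, and $[ax]=[spux]=[px]$.
\end{proof}

\begin{thm}\label{thm:abstract}
Let $E$ be an admissible equivalence relation on an ambit $(G,X,x_0)$. Let $\hat G$ be the compact Hausdorff group $u\cM/N$ or, if $X$ is metrisable, the compact Polish group $u\cM/\Core(ND)$.

Then the action of $u\cM$ on $X/E$ factors through $\hat G$, and the orbit map $\hat r\colon\hat G\to X/E$ of $[x_0]$ is linked with $X\to X/E$. Hence all conclusions of Lemma~\ref{lem:transfer} hold for $\hat G$, $\hat r$ and the stabiliser $H$ of $[x_0]$.
\end{thm}
\begin{proof}
Let $h\in N$. Every $\tau$-neighbourhood of $h$ meets every $\tau$-neighbourhood of $u$, so some net $a_i$ in $u\cM$ converges in $\tau$ to both. Pass to a subnet with $a_i\to p$ in $EL$. Since $ua_iu=a_i$, Lemma~\ref{lem:key} shows that both $h$ and $u$ act as $p$ does. Thus $N$ acts trivially. Further, $ND$ fixes $[x_0]$ and the action is transitive, so $\Core(ND)$ acts trivially too.

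Write $\hat a$ for the image of $a\in u\cM$ in $\hat G$. Let $R$ be the closure of
\[
\{(\widehat{upu},\,px_0)\mid p\in EL\}\subseteq\hat G\times X.
\]
It projects onto both factors. Take $(k,x)\in R$, and a net $p_i$ with $(\widehat{up_iu},p_ix_0)\to(k,x)$. By compactness we may assume that $p_i\to p$ and $up_iu\xrightarrow{\tau}a$. Then $k=\hat a$ and $x=px_0$. By Lemma~\ref{lem:key}, $\hat r(k)=[ax_0]=[px_0]=[x]$.
\end{proof}

\subsection{Group-like equivalence relations}
We now check that Theorem~\ref{thm:abstract} covers the relations considered in \cite{Rz18}.

\begin{dfn}
Let $(G,Z,z_0)$ be an ambit. A map $\rho$ from $Z$ onto a group $Q$ is \emph{multiplicative} if $\rho(z_3)=\rho(z_1)\rho(z_2)$ for all $(z_1,z_2,z_3)$ in the closure $\Theta_Z$ of $\{(gz_0,z,gz)\mid g\in G,\ z\in Z\}$.\loz
\end{dfn}

\begin{lem}\label{lem:mult}
Let $\rho\colon Z\to Q$ be multiplicative, let $\varphi\colon(Z,z_0)\to(X,x_0)$ be a morphism of $G$-ambits, and let $E$ be an equivalence relation on $X$. Suppose that $Q$ acts on $X/E$ so that $[\varphi(z)]=\rho(z)[x_0]$ for all $z$. Then $E$ is admissible, and every element of $EL$ acts on $X/E$ as some element of $Q$.
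\end{lem}
\begin{proof}
We claim that
\[
\text{if }g_iz_0\to z,\ x_i\to x\text{ and }g_ix_i\to x',\quad\text{then }[x']=\rho(z)[x].
\]
Indeed, $\varphi$ is onto, so we may lift $x_i$ to $w_i\in Z$. Pass to a subnet with $w_i\to w$ and $g_iw_i\to w'$. Then $[x']=\rho(w')[x_0]=\rho(z)\rho(w)[x_0]=\rho(z)[x]$.

Every net $g_i$ has a subnet for which $g_iz_0$ converges to some $z$. If $g_i\to p$, the claim for constant nets gives $[px]=\rho(z)[x]$ for all $x$. If $g_i$ witnesses that $x$ and $y$ are regionally proximal, the claim gives $\rho(z)[x]=\rho(z)[y]$, so $x\Er y$.
\end{proof}

In \cite[Chapter 5]{Rz18}, an equivalence relation $F$ on $Z$ is \emph{group-like} if $Z/F$ is a topological group in which $[gz]=[gz_0][z]$ for all $g,z$. If $F$ is \emph{properly} or \emph{uniformly properly} group-like, then, among other requirements, there is a group $\tilde G$ and a map $\tilde G\to Z$ such that:
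\begin{itemize}
\item the composition $\tilde G\to Z/F$ is a homomorphism;
\item each triple in $\Theta_Z$ is the image of a triple $(\tilde g_1,\tilde g_2,\tilde g_1\tilde g_2)$.
\end{itemize}
A relation $E$ on $X$ is \emph{weakly} closed, properly or uniformly properly group-like if there is a group-like $F$ of the corresponding kind, together with a morphism $\varphi$ and an action as in Lemma~\ref{lem:mult}, where $\rho$ is the quotient map $Z\to Z/F$.

\begin{prop}\label{prop:grouplike}
Weakly closed, weakly properly and weakly uniformly properly group-like equivalence relations are admissible.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mult}, it suffices to see that $Z\to Z/F$ is multiplicative. In the proper cases, this is immediate from the two conditions above. If $F$ is closed, then $Z/F$ is a Hausdorff topological group, so the equation $[z_3]=[z_1][z_2]$ defines a closed set. This set contains all the triples $(gz_0,z,gz)$.
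\end{proof}

\begin{rem}\label{rem:hom}
Suppose that in Lemma~\ref{lem:mult}, $X/E$ is a group with identity $[x_0]$, on which $Q$ acts by left translations. Then $\hat G$ also acts by left translations. So $\hat r$ is a homomorphism and $H$ is its kernel.\loz
\end{rem}

\subsection{Cardinality and smoothness}

\begin{cor}\label{cor:dich}
Let $E$ be an admissible equivalence relation on an ambit $(G,X,x_0)$, or more generally any relation as in Lemma~\ref{lem:transfer}.

If $E$ is analytic, then it is clopen or has at least $2^{\aleph_0}$ classes. If it is analytic and not closed, then every nonempty closed $E$-saturated $Y\subseteq X$ contains at least $2^{\aleph_0}$ classes.

If $X$ and the acting compact group are metrisable, exactly one of the following holds:
\begin{enumerate}
\item $E$ is clopen and has finitely many classes;
\item $E$ is closed and has exactly $2^{\aleph_0}$ classes;
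\item $E$ is neither closed nor smooth, and if it is analytic, it has exactly $2^{\aleph_0}$ classes.
\end{enumerate}
In the first two cases, $E$ is smooth.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:transfer}, we may replace $E$ by $E_H$, and $Y$ by a nonempty closed union of left cosets of $H$. The first assertion is Fact~\ref{fct:groups}(1). For the second, $Y$ contains a coset of $\overline H$, and $H$ is not open in $\overline H$, so the same fact applies to $H\leq\overline H$. The three cases are those where $H$ is open, closed but not open, and not closed. They follow from the two parts of Fact~\ref{fct:groups}.
\end{proof}

\section{Galois groups and strong types}\label{sec:model}

\subsection{Lemmas}
We use the notation of Subsection~\ref{ssec:model}, and put $x_0=\tp(m/M)$. Following \cite{KR20}, call $M$ \emph{ambitious} if $(\Aut(M),S_m(M),x_0)$ is an ambit.

\begin{lem}
$T$ has a countable ambitious model.
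\end{lem}
\begin{proof}
Take a countable elementary substructure $(M,\Sigma)$ of $(\fC,\Aut(\fC))$, in a language which includes the action and the group operations. Elements of $\Sigma$ restrict to automorphisms of $M$. A formula over $M$ which is consistent with $\tp(m)$ involves finitely many variables and is satisfied by $\sigma(m)$ for some $\sigma\in\Aut(\fC)$. By elementarity, we can take $\sigma\in\Sigma$.
\end{proof}

\begin{lem}\label{lem:galmult}
If $M$ is ambitious, then $\rho\colon S_m(M)\to\Gal(T)$ is multiplicative.
\end{lem}
\begin{proof}
Let $\Theta$ be the set of triples
\[
\bigl(\tp(\sigma_1(m)/M),\ \tp(\sigma_2(m)/M),\ \tp(\sigma_1\sigma_2(m)/M)\bigr),\qquad\sigma_1,\sigma_2\in\Aut(\fC).
\]
The required equation holds on $\Theta$. Extending $g\in\Aut(M)$ to $\sigma_1\in\Aut(\fC)$ shows that $\Theta$ contains every triple $(gx_0,x,gx)$. Finally, $(n_1,n_2,n_3)$ has the form $(\sigma_1(m),\sigma_2(m),\sigma_1\sigma_2(m))$ if and only if $n_2\equiv m$ and $mn_2\equiv n_1n_3$. This condition is type-definable over $M$, so $\Theta$ is closed.
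\end{proof}

\subsection{Results}

\begin{thm}\label{thm:galois}
Let $T$ be countable and let $M$ be a countable ambitious model. Let $\hat G$ be the compact Polish group $u\cM/\Core(ND)$ of the ambit $(\Aut(M),S_m(M),x_0)$.

Then $a\mapsto\rho(ax_0)$ induces an epimorphism $\hat r\colon\hat G\to\Gal(T)$ which is a topological quotient map. Its kernel is $F_\sigma$, and $\hat G/\ker\hat r$ has the Borel cardinality of $\Gal(T)$.

Let $E$ be a bounded invariant equivalence relation on $[c]_\equiv$, where $c$ is a countable tuple. Let $\hat G$ act on $[c]_\equiv/E$ through $\hat r$, and let $H$ be the stabiliser of $[c]_E$. Then:
\begin{enumerate}
\item the orbit map of $[c]_E$ is a topological quotient map, and it induces a homeomorphism $\hat G/H\to[c]_\equiv/E$;
\item $E$ is relatively definable, type-definable, $F_\sigma$, Borel or analytic if and only if $H$ is clopen, closed, $F_\sigma$, Borel or analytic, respectively;
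\item $E\sim_B E_H$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:mult} with $Z=X=S_m(M)$, $\varphi$ the identity, and $\Gal(T)$ acting on itself by left translations. Its hypothesis holds by Lemma~\ref{lem:galmult}, so $\equiv_L^M$ is admissible. Theorem~\ref{thm:abstract} and Remark~\ref{rem:hom} now give all the assertions about $\hat r$, and show that $\hat r$ is linked with $\rho$.

Let $r_c\colon\Gal(T)\to[c]_\equiv/E$ be the orbit map of $[c]_E$. Then $r_c\hat r$ is linked with $r_c\rho$. In turn, $r_c\rho$ is linked with the quotient map $S_c(M)\to[c]_\equiv/E$ by
\[
R_c=\{(\tp(\sigma(m)/M),\tp(\sigma(c)/M))\mid\sigma\in\Aut(\fC)\},
\]
which is closed as a continuous image of $S_{mc}(M)$. By transitivity, Lemma~\ref{lem:transfer} applies to $E^M$ and the orbit map $r_c\hat r$. This gives (1)--(3).
\end{proof}

The variants of this theorem for smaller domains in \cite{Rz18} follow by restricting the same links.

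\begin{cor}
In Theorem~\ref{thm:galois}, the assertions about $\hat r$ also hold for $\hat r^{-1}[\Gamma]\to\Gamma$, where $\Gamma$ is any closed subgroup of $\Gal(T)$, such as the closure $\Gal_0(T)$ of the identity.

Further, suppose that $c\in Y\subseteq[c]_\equiv$, where $Y$ is type-definable and $E$-saturated, and that the setwise stabiliser of $Y$ in $\Aut(\fC)$ is transitive on $Y$. Then \textup{(1)--(3)} hold for $E\restr_Y$, with $\hat G$ replaced by the setwise stabiliser $\hat G^Y$ of $Y/E$, which is a closed subgroup. The trichotomy of Corollary~\ref{cor:dich} therefore applies to $E\restr_Y$.
\end{cor}
\begin{proof}
The part of the link between $\hat r$ and $\rho$ which lies over $\Gamma$ links their restrictions to the compact sets $\hat r^{-1}[\Gamma]$ and $\rho^{-1}[\Gamma]$. So Lemma~\ref{lem:transfer} gives the first assertion.

The group $\hat G^Y$ is closed because the action is continuous and $Y/E$ is closed. It equals $\hat r^{-1}[\Gamma]$, where $\Gamma$ is the stabiliser of $Y/E$ in $\Gal(T)$. Since $\hat r$ is a quotient map, $\Gamma$ is closed. By the transitivity assumption, the part of $R_c$ with first coordinate in $\rho^{-1}[\Gamma]$ projects onto $\{\tp(y/M)\mid y\in Y\}$. Compose the two restricted links and apply Lemma~\ref{lem:transfer}.
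\end{proof}

\end{document}
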